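\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thry}{Theorem}[section]
\newtheorem{pr}[thry]{Proposition}
\newtheorem{lm}[thry]{Lemma}
\newtheorem{co}[thry]{Corollary}
\newtheorem{re}[thry]{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\A{{\mathcal A}}
\def\U{{\mathcal U}}
\def\cH{{\mathcal H}}
\def\cP{{\mathcal P}}
\def\Met{{\mathcal M}et^r}
\def\Bad{{\mathcal M}et^r_{\rm bad}}
\def\im{{\rm im}\,}
\def\Hom{{\rm Hom}}
\def\Tors{{\rm Tors}}
\def\pf{\noindent{\bf Proof: }}
\def\qed{\hfill\vrule height6pt width6pt depth0pt\bigskip}

\begin{document}

\title{Normal neighborhoods of reduction loci and generic regularity on definite 4-manifolds: short proofs of Teleman's theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the two principal results of Teleman's article on reduction loci and instantons over definite 4-manifolds.

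The first is the existence of gauge invariant $L^2$-normal neighborhoods of the reduction loci. We deduce it from a single inequality for a Schr\"odinger operator, and we obtain an explicit radius: half the square root of the spectral gap of the connection Laplacian.

The second is the existence of a connected, dense, open set of ${\mathcal C}^r$-metrics for which all reducible and twisted reducible instantons are regular, together with its refinement for higher homotopy groups. Our proof needs neither ``admissible'' metrics nor any estimate for the size of the zero set of the curvature. They are replaced by an elementary remark about ideals of smooth functions which are stable under differentiation.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The purpose of this article is to simplify the proofs of the two theorems on which Teleman's study \cite{Te} of instantons over definite 4-manifolds rests. They are logically independent, and we prove both. Statements in \cite{Te} are numbered as in the arXiv version.

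Let $E$ be a Hermitian 2-bundle on a closed 4-manifold $M$, put $d:=c_1(E)$, and let $\A_a(E)$ be the space of connections inducing a given connection $a$ on $\det(E)$. For a splitting type $\lambda$, let $\A_a^\lambda(E)$ be the locus of simple (or twisted) reductions of this type. The first theorem says that {\it the map $(B,\alpha)\mapsto B+\alpha$, defined on the $L^2$-normal bundle of $\A_a^\lambda(E)$, is an open embedding on a set $\|\alpha\|_{L^\infty}<\varepsilon(B)$, where $\varepsilon$ is positive, continuous and gauge invariant}. More generally, this holds for the locus of connections with 1-dimensional kernel on any Euclidean bundle \cite[Theorems 1.11, 1.15, 1.16]{Te}. The general invariant tubular neighborhood theorem of Ramras \cite{Ra} assumes a strong Riemannian metric, so it does not cover the $L^2$-metric.

We keep Teleman's idea of recovering $B$ from an energy minimizing unit section $u$ of $A=B+\alpha$. In \cite{Te} the submanifold structure, the invertibility of the differential and the uniqueness of the minimizer require three separate arguments. Here all three follow from the positivity of $d_A^*d_A-|d_Au|^2$ on the complement of $\R u$, which is a consequence of the triangle inequality. Positivity of this kind is a known way to certify a minimizer. See \cite{INSZ} for harmonic maps, and \cite{BBS} for a finite dimensional problem in which, as here, it comes from a spectral gap. The first section contains this argument (Theorem \ref{tube}, Corollary \ref{herm}).

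The second theorem says that, {\it if $b_+(M)=0$ and $d\notin 2H^2(M,\Z)+\Tors$, then there is a connected, dense, open set of ${\mathcal C}^r$-metrics for which every reduction in the Uhlenbeck compactification is regular}. It has versions for twisted reductions and for higher homotopy groups \cite[Theorem 3.7, Proposition 3.8, Corollary 3.10]{Te}. All of them are contained in Theorem \ref{main}, proved in the second section.

The underlying transversality argument goes back to Freed and Uhlenbeck \cite[Chapter 4]{FU}. It produces a 1-form $\beta$ which can be written as $d_\sigma\zeta$ away from the zeros of the curvature $F_\sigma$, and the difficulty is to extend $\zeta$ across these zeros. Teleman does this by the method of characteristics, assuming that the zero set has Hausdorff dimension at most 2. This bound holds for smooth metrics by a theorem of B\"ar \cite{B}. For ${\mathcal C}^r$-metrics he obtains it on a set of admissible metrics, whose density and connectedness require a second transversality theory. We avoid all of this in two steps:

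\medskip\noindent
1. For a smooth metric, the functions $f$ for which $f\zeta$ extends smoothly form an ideal which is stable under differentiation and contains $|F_\sigma|^2$. As $F_\sigma$ has no zero of infinite order, this ideal contains 1.

\medskip\noindent
2. Transversality at smooth metrics is enough. The bad metrics form a closed set, and a compact family of ${\mathcal C}^r$-metrics can be approximated, and then perturbed, within the smooth metrics.

\medskip
As a by-product, the hypothesis on the zero set disappears from the statements about homotopy groups. We also treat ordinary and twisted reductions together, by working with real plane bundles. The pointwise part of the transversality argument and the index count follow \cite{FU} and \cite{Te}, and are proved again here. The use of a complete space of smooth perturbations is due to Floer \cite{Fl}.

No result of \cite{Te} is used. Apart from basic elliptic theory and topology, we rely only on the classical facts stated in section \ref{classical} of the Appendix.

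\section{Harmonic sections and normal neighborhoods}

\subsection{The Schr\"odinger operator of a unit section}

Let $F$ be a Euclidean bundle on a closed connected Riemannian $n$-manifold $M$. Denote by $S(F)$ its sphere bundle and by $\A(F)$ its space of Euclidean connections. Fix $k>\frac n2+1$. Connections and 1-forms will be of class $L^2_k$, sections and gauge transformations of class $L^2_{k+1}$. We write $(\cdot,\cdot)$, $|\cdot|$ for pointwise products and norms, and $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ for the $L^2$ ones. The energy of $u\in\Gamma(S(F))$ is $E_A(u):=\|d_Au\|^2$, and the critical points of $E_A$ are the $A$-harmonic sections.

Let $\kappa(B)\geq 0$ be the square root of the second eigenvalue, counted with multiplicity, of $d_B^*d_B$ on $A^0(F)$. By the min-max principle, $\kappa$ is gauge invariant and Lipschitz for the $L^\infty$-norm. If $u$ is a $B$-parallel unit section, then
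\begin{equation}\label{gap}
\|d_Bv\|\geq\kappa(B)\|v\|\quad\hbox{whenever }\langle u,v\rangle=0\ ,
\end{equation}
and $\kappa(B)>0$ if and only if $\ker d_B=\R u$.

For $u\in\Gamma(S(F))$ and $\theta\in A^1(u^\bot)$, define $u\wedge\theta\in A^1(so(F))$ by
$$(u\wedge\theta)v:=(u,v)\theta-(\theta,v)u\ .$$
The two terms are orthogonal and $\theta\perp u$, so $|(u\wedge\theta)v|\leq|\theta||v|$. One has an orthogonal splitting $so(F)=so(u^\bot)\oplus (u\wedge u^\bot)$. We scale the norm of $so(F)$ so that $|u\wedge\theta|=|\theta|$.

Following \cite{Te}, associate with a pair $(A,u)\in\A(F)\times\Gamma(S(F))$ the objects
\begin{equation}\label{change}
\theta:=d_Au\in A^1(u^\bot)\ ,\qquad B:=A-u\wedge\theta\ .
\end{equation}
For fixed $u$, the map $A\mapsto B$ is an affine projection onto the connections which make $u$ parallel, and it depends smoothly on $u$. Hence
$$\cP:=\{(B,u)\ |\ d_Bu=0\}$$
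is a smooth affine bundle over $\Gamma(S(F))$. The change of variables $(A,u)\mapsto(B,u,\theta)$ is a diffeomorphism from $\A(F)\times\Gamma(S(F))$ onto the vector bundle over $\cP$ with fibre $A^1(u^\bot)$. Its inverse is given by $A=B+u\wedge\theta$.

Now consider the symmetric operator
$$H:=d_A^*d_A-|\theta|^2\quad\hbox{on } A^0(F)\ .$$
In an orthonormal coframe, $d_A^*\theta=d_B^*\theta-\sum_i(u\wedge\theta_i)\theta_i=d_B^*\theta+|\theta|^2u$. Thus
\begin{equation}\label{tension}
Hu=d_B^*\theta\ ,
\end{equation}
and this is the $u^\bot$-component of $d_A^*d_Au$. It vanishes precisely when $u$ is $A$-harmonic.

\begin{lm}\label{pos}
If $d_B^*\theta=0$ and $\|\theta\|_{L^\infty}<\frac12\kappa(B)$, then $\langle Hv,v\rangle>0$ for every $v\in A^0(F)\setminus\R u$.
\end{lm}
\pf Since $H$ is symmetric and $Hu=0$, we may subtract a multiple of $u$ from $v$ and assume $\langle u,v\rangle=0$. Put $s:=\|\theta\|_{L^\infty}$. By (\ref{gap}),
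$$\|d_Av\|\geq\|d_Bv\|-s\|v\|\geq(\kappa(B)-s)\|v\|>s\|v\|\ .$$
Therefore $\langle Hv,v\rangle\geq\|d_Av\|^2-s^2\|v\|^2>0$.
\qed

\subsection{Euclidean connections with one parallel direction}

Put $\A'(F):=\{B\in\A(F)\,|\ \dim\ker d_B=1\}$. For $B\in\A'(F)$, denote by $\pm u$ its two parallel unit sections, and put
$$N_B:=\{u\wedge\theta\ |\ \theta\in A^1(u^\bot),\ d_B^*\theta=0\}\ .$$

\begin{thry}\label{tube}
\begin{enumerate}
\item $\A'(F)$ is a submanifold of $\A(F)$. The spaces $N_B$ are its $L^2$-normal spaces, and they form a smooth vector bundle $N$.
\item The gauge equivariant map $\nu(B,\alpha):=B+\alpha$ is a diffeomorphism from the gauge invariant open set
$$\U:=\{(B,\alpha)\in N\ |\ \|\alpha\|_{L^\infty}<\tfrac12\kappa(B)\}$$
onto an open neighborhood of $\A'(F)$ in $\A(F)$.
\item For $(B,\alpha)\in\U$, the energy $E_{B+\alpha}$ attains its absolute minimum on $\Gamma(S(F))$ exactly at the two $B$-parallel unit sections.
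\end{enumerate}
\end{thry}
\pf Let $\cP'\subset\cP$ be the open set where $\kappa(B)>0$. For $(B,u)\in\cP'$ the Laplacian
\begin{equation}\label{lap}
d_B^*d_B:A^0(u^\bot)_{k+1}\longrightarrow A^0(u^\bot)_{k-1}
\end{equation}
is injective, hence an isomorphism. So $d_B^*$ maps $A^1(u^\bot)_k$ onto $A^0(u^\bot)_{k-1}$, and its kernels form a smooth vector bundle $\tilde N$ over $\cP'$. Let $\tilde\U\subset\tilde N$ be defined by $\|\theta\|_{L^\infty}<\frac12\kappa(B)$. Then $N$ and $\U$ are the quotients of $\tilde N$ and $\tilde\U$ by the free involution $(B,u,\theta)\mapsto(B,-u,-\theta)$.

Pass to the variables $(A,u)$. By (\ref{tension}), $\tilde\U$ is an open part of the zero locus of the smooth section $\tau(A,u):=d_A^*d_Au-|d_Au|^2u$ of the bundle with fibre $A^0(u^\bot)_{k-1}$. The map $\nu$ becomes the projection $(A,u)\mapsto A$.

Let $(A,u)\in\tilde\U$. For any unit section $v\ne\pm u$, Lemma \ref{pos} gives
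$$E_A(v)-E_A(u)=\|d_Av\|^2-\int_M|\theta|^2|v|^2=\langle Hv,v\rangle>0\ .$$
This proves the third statement. It also shows that $A$ determines $\pm u$, so $\nu$ is injective on $\U$.

The derivative of $\tau$ with respect to $u$ at this point is
$$A^0(u^\bot)_{k+1}\ni v\longmapsto{\rm pr}_{u^\bot}(Hv)\in A^0(u^\bot)_{k-1}\ .$$
It is injective, again by Lemma \ref{pos}. It differs from (\ref{lap}) by a first order, hence compact, operator, so it is an isomorphism. By the implicit function theorem, the projection $\tilde\U\to\A(F)$ is a local diffeomorphism. Thus $\nu|_\U$ is an open embedding.

In particular $\A'(F)$, the image of the zero section, is a submanifold with double cover $\cP'$. Differentiating $d_Bu=0$ gives $\dot Bu=-d_B\dot u$, so
$$T_B\A'(F)=A^1(so(u^\bot))\oplus \big(u\wedge d_BA^0(u^\bot)\big)\ .$$
The $L^2$-orthogonal complement of this space is $N_B$.
\qed

\subsection{Reductions and twisted reductions of a Hermitian bundle}\label{types}

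Let $E$ be a Hermitian 2-bundle with $c_1(E)=d$, and identify $\A_a(E)$ with $\A(su(E))$. The elements $B$ of $\A'(su(E))$ are the {\it simple reductions}. The type of $B$ is the set $\lambda=\{l,d-l\}$ of Chern classes of the two eigenbundles of its parallel unit section.

An epimorphism $\rho:\pi_1(M)\to\Z_2$ defines a double cover $\pi_\rho:M_\rho\to M$, with involution $\iota$, and a flat Euclidean line bundle $R_\rho$. A {\it $\rho$-twisted reduction} is an irreducible connection whose pull-back to $M_\rho$ is reducible. It has type $\lambda=\{l,\iota^*l\}$ if the pull-back is a simple reduction of this type.

In both cases we write $\A_a^\lambda(E)$ for the locus of connections of type $\lambda$. Put $\varepsilon(B):=\frac12\kappa(B)$ in the first case and $\varepsilon(B):=\frac12\kappa(\pi_\rho^*B)$ in the second. This is a positive, continuous, gauge invariant function on $\A_a^\lambda(E)$.

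\begin{co}\label{herm}
$\A_a^\lambda(E)$ is a submanifold of $\A_a(E)$, and $\nu$ is an open embedding on the subset $\|\alpha\|_{L^\infty}<\varepsilon(B)$ of its $L^2$-normal bundle. For $(B,\alpha)$ in this subset, the two $B$-parallel unit sections of $su(E)$ (in the twisted case, of $\pi_\rho^*su(E)$) are the only minimizers of the energy defined by $B+\alpha$.
\end{co}
\pf The pair $\pm u$ depends continuously on $B$, so the type is locally constant. In the first case $\A_a^\lambda(E)$ is therefore open in $\A'(su(E))$, and Theorem \ref{tube} applies.

In the twisted case take $F=su(E)\otimes R_\rho$. Then $\A(F)=\A_a(E)$, and the sections of $F$ are the $\iota$-anti-invariant sections of $\pi_\rho^*su(E)$. Hence $\A_a^\lambda(E)$ is the open subset of $\A'(F)$ on which $\kappa(\pi_\rho^*B)>0$ and the type is $\lambda$. By min-max, $\varepsilon(B)$ is at most the radius given by Theorem \ref{tube} for $F$. This proves the first assertion. For the second, apply Theorem \ref{tube}.3 on $M_\rho$.
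\qed

\section{Regularity at the reductions on definite 4-manifolds}

From now on $M$ is a closed connected oriented 4-manifold with $b_+(M)=0$, and $\Met$ is its space of ${\mathcal C}^r$-metrics. As in \cite{Te}, the Sobolev index $k$ is large and $r\gg k$ is an integer. ``Smooth'' always means ${\mathcal C}^\infty$.

\subsection{Instantons on plane bundles}\label{plane}

Let $V$ be a Euclidean bundle of real rank 2, not necessarily orientable. The real line bundle $R:=so(V)$ is flat. The connections on $V$ form an affine space over $A^1(R)$, with $F_{\sigma+b}=F_\sigma+db$. We call $V$ {\it negative} if
$$H^2_+(M,R)=0\quad\hbox{and}\quad p_1(V)<0\ .$$
The first condition is automatic when $R$ is trivial, and means $b_+(M_\rho)=0$ when $R=R_\rho$. The second implies that $V$ has no flat connection. Let $V$ be negative, and put
$$q(V):=b_1(M)-2p_1(V)\geq 2\ .$$
Denote by $\Bad(V)$ the set of metrics $g$ for which there is a $g$-ASD connection $\sigma$ on $V$ such that $d_\sigma^+:A^1(V)\to A^2_+(V)$ is not surjective.

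Fix a smooth connection $\sigma_0$, and use an auxiliary smooth metric to write $A^1(R)_k=\im d\oplus\cH\oplus\im d^*$. For every $g\in\Met$ the operator $d^{+_g}$ on $A^1(R)_k$ is surjective, and its kernel consists of the closed forms. So the equation
\begin{equation}\label{asd}
(F_{\sigma_0}+db)^{+_g}=0\ ,\qquad b\in\im d^*\ ,
\end{equation}
has a unique solution $b(g)$, which depends smoothly on $g$. By elliptic regularity, $b(g)$ is a smooth form when $g$ is smooth. Every $g$-ASD connection is gauge equivalent to one of the connections
$$\sigma(g,x):=\sigma_0+b(g)+x\ ,\qquad x\in\cH\ .$$
The gauge class depends on $x$ only modulo the lattice of $2\pi$ times the integral classes in $\cH=H^1(M,R)$.

For $\sigma=\sigma(g,x)$ consider the elliptic operator
$$D_{g,x}:A^0(V)_k\oplus A^2_{+_g}(V)_k\longrightarrow A^1(V)_{k-1}\ ,\qquad(\xi,\eta)\mapsto d_\sigma\xi+d_\sigma^*\eta\ .$$
The two terms are $L^2$-orthogonal because $F_\sigma^+=0$. Moreover $d_\sigma\xi=0$ implies $\xi=0$, because $\sigma$ is not flat. Hence
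$$\ker D_{g,x}=\{(0,\eta)\ |\ d_\sigma\eta=0\}\simeq{\rm coker}\,d_\sigma^+\ .$$
Injectivity is an open condition on Fredholm operators, and $x$ can be confined to a compact set independent of $g$. Therefore {\it $\Bad(V)$ is closed in $\Met$}.

\subsection{Transversality at smooth metrics}

\begin{pr}\label{trans}
Consider the smooth map $\Psi(g,x,\xi,\eta):=D_{g,x}(\xi,\eta)$, defined for $(\xi,\eta)\ne0$. At a zero of $\Psi$ for which $g$ is smooth, the derivative of $\Psi$ with respect to $(g,\xi,\eta)$ is surjective.
\end{pr}
\pf At such a zero $\sigma=\sigma(g,x)$ and $\eta$ are smooth, $\xi=0$ and $d_\sigma\eta=0$. The range of the derivative contains that of $D_{g,x}$. It therefore suffices to show that a smooth form $\beta\in A^1(V)$ with
$$d_\sigma^*\beta=0\ ,\qquad d_\sigma^+\beta=0\ ,$$
which is $L^2$-orthogonal to the range of the derivative, must vanish.

Vary the metric in a direction given by a smooth $\mu\in A^0(\Hom(\Lambda^2_-,\Lambda^2_+))$ with $\mu F_\sigma=0$ (see (C) in section \ref{classical}). Differentiating (\ref{asd}) gives $d^+\dot b=\mu F_\sigma=0$, so $\sigma$ is stationary. The form $\eta$ is kept selfdual by the variation $\dot\eta=\mu^*\eta$, which is anti-selfdual. Since $d_\sigma^*\eta=-*d_\sigma\eta$ for selfdual forms and $d_\sigma\eta=0$, the resulting variation of $\Psi$ is $-*d_\sigma(\mu^*\eta)=-d_\sigma^*(\mu^*\eta)$. Thus
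\begin{equation}\label{orth}
\langle\eta,\mu\,d_\sigma\beta\rangle=0\quad\hbox{whenever }\mu F_\sigma=0\ .
\end{equation}

The open set $\Omega:=\{F_\sigma\neq0\}$ is dense, by unique continuation (see (A) in section \ref{classical}). In a local orthonormal frame of $V$ over $\Omega$, write $\eta=(\eta_1,\eta_2)$ and $d_\sigma\beta=(\psi_1,\psi_2)$. Take $\mu=(\varphi,\cdot)\,\omega$ in (\ref{orth}), where $\varphi$ is a local section of $\Lambda^2_-$ orthogonal to $F_\sigma$ and $\omega$ is an arbitrary selfdual form with small support. We get
$$(\varphi,\psi_1)\eta_1+(\varphi,\psi_2)\eta_2=0\ .$$
By Lemma \ref{rank}, $\eta_1$ and $\eta_2$ are independent on a dense set, so $(\varphi,\psi_1)=(\varphi,\psi_2)=0$ for all such $\varphi$. Since non-zero elements of $so(V)$ are invertible, there is a unique smooth section $\zeta$ of $V|_\Omega$ with
$$d_\sigma\beta=F_\sigma\zeta\quad\hbox{on }\Omega\ .$$
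Applying $d_\sigma$ gives $F_\sigma\wedge(\beta-d_\sigma\zeta)=0$. A non-zero anti-selfdual form is non-degenerate, so $\beta=d_\sigma\zeta$ on $\Omega$.

Thus $d_\sigma\zeta$ extends smoothly to $M$. So does $|F_\sigma|^2\zeta$, which is, up to a constant factor, the contraction of $F_\sigma$ with $d_\sigma\beta$. By (A), the function $|F_\sigma|^2$ has no zero of infinite order. Lemma \ref{ext} now shows that $\zeta$ extends smoothly to $M$. By density $\beta=d_\sigma\zeta$ everywhere, and $\|\beta\|^2=\langle\zeta,d_\sigma^*\beta\rangle=0$.
\qed

\begin{re}{\rm
The auxiliary transversality theorem \cite[Theorem 3.6]{Te} concerns ${\mathcal C}^r$-metrics for which $M\setminus\Omega$ is assumed to have Hausdorff dimension at most 2. We do not need it, but it is obtained by changing only the last paragraph. The section $w:=\zeta/\sqrt{1+|\zeta|^2}$ and its derivative are bounded on $\Omega$. In a chart, almost every line parallel to an axis misses $M\setminus\Omega$, so $w\in L^2_1(M)$ by Fubini's theorem. Then $0=\langle d_\sigma w,\beta\rangle\geq\int_\Omega|\beta|^2(1+|\zeta|^2)^{-3/2}$, so $\beta=0$.}
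\end{re}

\subsection{The topology of the space of good metrics}

\begin{pr}\label{codim}
Let $V_1,\dots,V_m$ be negative plane bundles with $q(V_j)\geq q\geq2$. Then $X:=\bigcup_j\Bad(V_j)$ is closed and nowhere dense in $\Met$. For every open set $U\subset\Met$, the map $\pi_i(U\setminus X)\to\pi_i(U)$ is bijective for $i\leq q-2$ and surjective for $i=q-1$.
\end{pr}
\pf We know that each $\Bad(V_j)$ is closed. We claim that, {\it for $i<q$, every continuous map $f$ from the closed ball $K\subset\R^i$ to $\Met$ can be uniformly approximated by maps which avoid $X$}.

The case $i=0$ shows that $X$ is nowhere dense. If $f$ maps $(K,\partial K)$ to $(U,U\setminus X)$, the linear homotopy to a close enough approximation is a homotopy of maps of pairs. So the claim implies that the pair $(U,U\setminus X)$ is $(q-1)$-connected, as required. Since avoiding a closed set is an open condition on $f$, it suffices to prove the claim for a single bundle $V$.

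Smooth metrics are dense in $\Met$. Hence we may assume $f(t)=\sum_p\chi_p(t)g_p$, where the $g_p$ are smooth metrics and $(\chi_p)$ is a finite smooth partition of unity on an open neighborhood $T$ of $K$ in $\R^i$. Choose smooth symmetric 2-tensors $h_1,h_2,\dots$ with ${\mathcal C}^r$-dense span, scaled so that $\|h_j\|_{{\mathcal C}^j}\leq2^{-j}$. For $t\in T$ and $s$ in a small ball $S$ around $0\in\ell^2$,
$$g(t,s):=f(t)+\sum_js_jh_j$$
is a {\it smooth} metric. Put
$$Z:=\{(t,s,x,\xi,\eta)\ |\ (\xi,\eta)\neq0,\ \Psi(g(t,s),x,\xi,\eta)=0\}\ .$$
By Proposition \ref{trans}, at a point of $Z$ the variations of the metric map onto the finite dimensional space ${\rm coker}\,D_{g,x}$. So does the dense subspace spanned by the $h_j$. Therefore $Z$ is a separable Hilbert manifold, and the projection $Z\to S$ is Fredholm of index $i+\dim\cH+{\rm ind}\,D_{g,x}$.

Let $e:=\dim H^0(M,R)\in\{0,1\}$. The index formula (B), applied to $R$ and to $V$, gives
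$$\dim\cH=e-1+b_1(M)\ ,\qquad{\rm ind}\,D_{g,x}=2p_1(V)+2-2b_1(M)\ .$$
By the Sard--Smale theorem there are arbitrarily small $s$ for which the fibre $Z_s$ is either empty or a manifold of dimension
$$i-q(V)+1+e<1+e\ .$$
But a non-empty fibre contains $\ker D_{g,x}\setminus\{0\}$ for some non-zero kernel. This kernel has real dimension at least $1+e$: when $e=1$, $V$ is a complex line bundle and $D_{g,x}$ is complex linear. Hence $Z_s=\emptyset$, which means that $g(\cdot,s)$ avoids $\Bad(V)$.
\qed

We return to a Hermitian 2-bundle $E$ with $c_1(E)=d$, and put $\Delta(E):=4c_2(E)-d^2$. An {\it instanton} is a connection $A\in\A_a(E)$ which is ASD on $su(E)$. It is {\it regular} if $d_A^+:A^1(su(E))\to A^2_+(su(E))$ is surjective. Let $\Bad(\lambda)$ be the set of metrics which admit a non-regular instanton in $\A_a^\lambda(E)$. For the two kinds of types in section \ref{types} one has, respectively,
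$$\Delta(E)=-(2l-d)^2\ ,\qquad 2\Delta(E)=-(l-\iota^*l)^2\ .$$
Finally, let ${\mathcal E}$ be the family of Hermitian 2-bundles $E'$ with $\det(E')=\det(E)$ and $c_2(E')\leq c_2(E)$. It contains all the bundles which occur in the Uhlenbeck compactification of the instanton moduli space of $E$.

\begin{thry}\label{main}
Suppose that $b_+(M)=0$.
\begin{enumerate}
\item Let $\Delta(E)>0$ and $q:=2\Delta(E)+b_1(M)$. Let $\lambda$ be a type of reductions, or a type of $\rho$-twisted reductions with $b_+(M_\rho)=0$. Then $\Bad(\lambda)$ is closed and nowhere dense. For every open set $U\subset\Met$, the map
$$\pi_i(U\setminus\Bad(\lambda))\longrightarrow\pi_i(U)$$
is bijective for $0\leq i\leq q-2$ and surjective for $i=q-1$.
\item Let $d\notin2H^2(M,\Z)+\Tors$. The metrics for which all reducible instantons on all bundles $E'\in{\mathcal E}$ are regular form a connected, dense, open subset of $\Met$.
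\item Suppose in addition that $b_+(M_\rho)=0$ and $\pi_\rho^*d\notin2H^2(M_\rho,\Z)+\Tors$ for every epimorphism $\rho:\pi_1(M)\to\Z_2$. Then the metrics for which all reducible and all twisted reducible instantons on these bundles are regular form a connected, dense, open subset of $\Met$.
\end{enumerate}
\end{thry}
\pf Let $A$ be one of the instantons under consideration, on a bundle $E'$ (with $E'=E$ in the first statement). Then $0<\Delta(E')\leq\Delta(E)$. Indeed, in the last two statements $-\Delta(E')$ or $-2\Delta(E')$ is the square of a non-torsion class $2l-d$ or $2l-\pi_\rho^*d$ on a negative definite manifold.

There is an $A$-parallel splitting $su(E')=R\oplus V$, where $R\simeq so(V)$ is trivial or equal to $R_\rho$. Since $p_1(V)=-\Delta(E')$, the bundle $V$ is negative. As $H^2_+(M,R)=0$, the instanton $A$ is regular if and only if $d_\sigma^+$ is surjective for the induced connection $\sigma$ on $V$. Conversely, given this splitting, any ASD connection on $V$ (for any metric) is non-flat, so it defines an instanton on $E'$ of the same type. In each statement the set of excluded metrics is therefore a union of sets $\Bad(V)$, with $V$ negative and $p_1(V)\geq-\Delta(E)$.

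This union is finite. There are finitely many line bundles $R$. For each of them, $V$ is determined by its Euler class, which lies in the second cohomology with integer coefficients twisted by $R$. The square of this class is $p_1(V)$, and the intersection form on this finitely generated group is negative definite modulo torsion.

Now apply Proposition \ref{codim}. In the first statement $q(V)=q$ for every $V$. In the other two, take $q=2$ and $U=\Met$, which is convex.
\qed

\section{Appendix}

\subsection{Classical results}\label{classical}

Let $W$ be a Euclidean bundle with a Euclidean connection $\sigma$ on a closed connected oriented Riemannian 4-manifold $(M,g)$.

\medskip\noindent
(A) {\it Unique continuation} \cite{Ar}. If $g$ and $\sigma$ are smooth, a $W$-valued form $\omega$ with $d_\sigma\omega=0$ and $d_\sigma^*\omega=0$ which vanishes to infinite order at one point vanishes identically. (Aronszajn's theorem applies because $(d_\sigma+d_\sigma^*)^2-\nabla^*\nabla$ has order zero.) We use this for closed selfdual forms and for the curvature of an ASD connection.

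\medskip\noindent
(B) {\it The index formula} (Atiyah--Singer; see \cite{AHS}, \cite[Chapter 4]{DK}). The operator $d_\sigma+d_\sigma^*:A^0(W)\oplus A^2_+(W)\to A^1(W)$ has real index
$$2p_1(W)+{\rm rk}(W)\,(1-b_1(M)+b_+(M))\ .$$

\noindent
(C) {\it Variation of the metric} \cite[section 1.1]{DK}. For another metric $g'$, the bundle $\Lambda^2_{-_{g'}}$ is the graph of a homomorphism $\mu(g'):\Lambda^2_{-_g}\to\Lambda^2_{+_g}$, and $\Lambda^2_{+_{g'}}$ is the graph of its adjoint. In particular a 2-form $\omega$ is $g'$-ASD if and only if $\omega^+=\mu(g')\omega^-$. The derivative of $g'\mapsto\mu(g')$ at $g$ is a surjective bundle map $S^2T^*M\to\Hom(\Lambda^2_-,\Lambda^2_+)$. These graphs trivialize the family of spaces $A^2_{+_{g'}}(W)_k$ over $\Met$; smooth dependence on the metric is understood in such trivializations.

\medskip\noindent
(D) {\it The Sard--Smale theorem} \cite{Sm}. The regular values of a smooth Fredholm map between second countable Banach manifolds are dense.

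\subsection{Two analytic lemmas}

\begin{lm}\label{ext}
Let $W$ be a vector bundle with a smooth connection $\nabla$ on a closed manifold $M$, and let $\zeta$ be a smooth section of $W$ over an open set $\Omega\subset M$. Suppose that $\nabla\zeta$ and $f_0\zeta$ extend smoothly to $M$, where $f_0\in{\mathcal C}^\infty(M)$ has no zero of infinite order. Then $\zeta$ extends smoothly to $M$.
\end{lm}
\pf Consider the ideal
$$I:=\{f\in{\mathcal C}^\infty(M)\ |\ f\zeta\hbox{ extends smoothly to }M\}\ .$$
For a smooth vector field $Y$ one has $(Yf)\zeta=\nabla_Y(f\zeta)-f\nabla_Y\zeta$ on $\Omega$, so $Y(I)\subset I$. Hence $I$ contains all the iterated derivatives of $f_0$, and these have no common zero. By compactness, a finite sum of their squares is everywhere positive. Therefore $1\in I$.
\qed

The second lemma is the rank argument of \cite[Proposition 5.11]{Te}; compare \cite{FU}.

\begin{lm}\label{rank}
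Let $\sigma$ be a smooth non-flat ASD connection on a Euclidean plane bundle $V$ over $(M,g)$, with $g$ smooth. Let $\eta\in A^2_+(V)\setminus\{0\}$ satisfy $d_\sigma\eta=0$. Then $\eta$, regarded as a section of $\Lambda^2_+\otimes V$, has rank 2 on a dense set.
\end{lm}
\pf Otherwise, by (A), $\eta$ has rank exactly 1 on some ball. There we can choose an orthonormal frame $(e_1,e_2)$ of $V$ with $\eta=\omega\otimes e_1$ and $\omega$ nowhere zero. Write $d_\sigma e_1=\gamma\otimes e_2$. The $e_2$-component of the equation $d_\sigma\eta=0$ is $\omega\wedge\gamma=0$. As $\omega$ is non-degenerate, $\gamma=0$. So $F_\sigma$ vanishes on the ball, hence everywhere by (A), a contradiction.
\qed

\end{document}
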